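# The Erdős–Faber–Lovász Bound Doubles for Online Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Erdős–Faber–Lovász conjecture, now a theorem for large $n$, asserts that the edges of any linear hypergraph on $n$ vertices can be properly colored with $n$ colors. We determine what becomes of this bound when edges arrive one at a time and must be colored on arrival. We show that $(2+o(1))n$ colors are necessary and sufficient. The upper bound is attained by a deterministic algorithm, and the lower bound holds for randomized algorithms against an oblivious adversary.

More generally, for maximum degree $\Delta\ge\sqrt n$ and edges of size at most $r$, the optimal number of colors is $\Delta+\min\{r^2,n\}\pm o(n)$. If the edges arrive in a uniformly random order, the sum is replaced by a maximum, so $(1+o(1))n$ colors suffice. Previously, asymptotically optimal online bounds were known to us only for graphs.

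## 1 Introduction

A hypergraph is *linear* if any two edges share at most one vertex. An edge coloring is *proper* if intersecting edges receive different colors. In 1972, Erdős, Faber and Lovász conjectured that $n$ colors suffice for every linear hypergraph on $n$ vertices (see [Erd81]). Kahn [Kah92] proved the bound $n+o(n)$, and Kang, Kelly, Kühn, Methuku and Osthus [KKKMO23] proved the conjecture for large $n$. Two very different examples show that the bound is essentially tight: a graph with a vertex of degree $n-1$, and a projective plane, whose $n$ lines have size about $\sqrt n$ and pairwise intersect.

We study this problem in the online model of Bar-Noy, Motwani and Naor [BMN92]. The vertex set is known, and each arriving edge must be colored immediately and irrevocably. For graphs, the Erdős–Faber–Lovász bound survives asymptotically. Dudeja, Goswami and Saks [DGS25] showed that $(1+o(1))\Delta$ colors suffice when the maximum degree $\Delta$ is linear in $n$, even for deterministic algorithms. Blikstad, Svensson, Vintan and Wajc [BSVW25] extended this to all $\Delta=\omega(\log n)$.

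Once edges may have any size, it is not clear that even $O(n)$ colors suffice. An arriving edge can meet $\Theta(n^2)$ earlier edges. The offline proofs avoid this by coloring large edges before small ones, which an online algorithm cannot do. We have not found the online question treated in the literature, and greedy coloring by size classes gives $O(n\log n)$ (Observation 4). Our first result answers it.

**Theorem 1** (Informal version of Theorems 5 and 6) (**Adversarial order**). Coloring linear hypergraphs on $n$ vertices online requires $(2-o(1))n$ colors, and $(2+o(1))n$ colors suffice. For maximum degree $\Delta$ with $\sqrt n\le\Delta\le n$ and edges of size at most $r$, the optimal number of colors is $\Delta+\min\{r^2,n\}\pm o(n)$.

Thus the costs of the two extremal examples add up online, and no other obstruction contributes more than $o(n)$ colors. In particular, Kahn's bound holds online if $r=o(\sqrt n)$ or $\Delta=o(n)$. Our second result shows that the loss is caused by the order alone.

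**Theorem 2** (Informal version of Theorem 7) (**Random order**). If the edges arrive in a uniformly random order, then $\max\{\Delta,\min\{r^2,n\}\}+o(n)\le(1+o(1))n$ colors suffice with high probability.

Our upper bound in Theorem 1 holds against an *adaptive* adversary, who sees each color before choosing the next edge. As in [BBKTW94], this yields a deterministic algorithm. We also state it in the familiar language of cliques.

**Corollary 3.** A deterministic online algorithm colors every $n$-vertex linear hypergraph of maximum degree at most $n$ with $(2+o(1))n$ colors. Equivalently, let $G$ be a union of $n$ cliques of size at most $n$, any two sharing at most one vertex. If each vertex of $G$ arrives with the list of cliques containing it, then $G$ can be vertex colored online with $(2+o(1))n$ colors. The constant $2$ is optimal.

**Related Work on Linear Hypergraphs.** Chang and Lawler [CL88] proved an offline bound of about $3n/2$, and Kahn and Seymour [KS92] proved the fractional version of the conjecture. For bounded edge size, the theorem of Pippenger and Spencer [PS89] gives $(1+o(1))\Delta$ colors. Faber and Harris [FH19] treated edge sizes between $3$ and $c\sqrt n$.

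**Related Work on Online Coloring.** For graphs with $\Delta=\omega(\log n)$, the bound $(1+o(1))\Delta$ was obtained for random order in [BGW21], for oblivious adversaries in [BSVW24], and deterministically in [BSVW25].

### 1.1 Our Approach

We begin with the simple bound mentioned above.

**Observation 4.** $O(n\log n)$ colors suffice online.

*Proof.* Color the edges with size in $[2^j,2^{j+1})$ greedily, using a separate palette for each $j$. For $j\ge1$, each vertex lies in at most $(n-1)/(2^j-1)$ such edges, so an edge meets at most $4n$ edges of its own class. Singleton edges need at most $n$ colors. ∎

To improve on this, we split the edges into three main ranges.

*Small edges* have bounded size. They can be colored with $\Delta+o(n)$ colors by a reweighted random greedy rule.

*Medium edges* lie far from both ends of the range $[1,\sqrt n]$. In the $j$th size class from the nearer end, the intersection graph is locally sparse, which saves a factor of order $j$. This alone is not enough, since $\sum 1/j$ diverges. However, a class that needs a palette of order $\delta n/j$ must cover order $\delta^2n^2$ pairs of vertices, and all classes share the same $\binom n2$ pairs. By Cauchy–Schwarz, the total cost is governed by a tail of $\sum1/j^2$.

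*Large edges* have size $\Theta(\sqrt n)$, and they are the main difficulty. There is no local sparsity, and an edge may meet many more than $n$ others. We give each edge a uniformly random free color, and show that each color class behaves like a certain random matching of bounded size. Such a matching can block almost all of a large homogeneous family of edges only if one of its edges does so alone. The edges that can do so form a nearly intersecting family, and we show that such a family has at most $\min\{r^2,n\}+o(n)$ members.

Adaptivity is handled in the same way in all three ranges. There are only $\exp(O(\sqrt n\log n))$ vertex sets of size $O(\sqrt n)$, so we can prove concentration for all potential edges at once.

**Comparison to Prior Work.** The capped reweighting rule of Sections 4 and 5 comes from [BSVW24, BSVW25], and Section 4 is an adaptation of that method to bounded edge size. A closely related rule was used for triangle-free graphs by Martinsson and Steiner [MS25] and Martinsson [Mar25]. Lemma 15 is a version, for adaptive adversaries, of a bound of Bradač, Fox, Steiner, Sudakov and Zhang [BFSSZ26] on locally sparse degenerate graphs. Its entropy potential goes back to Johansson [Joh96]. Size classes, local sparsity and counting covered pairs are used offline in [FH19, KKKMO23].

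Lemma 21 uses a technique from the analysis of random greedy in [DGS25]: prove concentration for a whole family of test sets, then unroll the error along time-ordered chains to gain a factorial. Lemma 18 is a robust form of the de Bruijn–Erdős theorem [dBE48], proved with a standard rank inequality (see [Alo09]). Lemma 19 is an energy increment argument in the style of Szemerédi. All of these lemmas are proved in full below.

**Paper Outline.** Section 2 states the results formally, and Section 3 gives two martingale tools. Sections 4, 5 and 6 treat small, medium and large edges. Section 7 proves the main theorems, and Section 8 lists some questions.

## 2 Preliminaries

### 2.1 Online Coloring

Fix a set $V$ of $n$ vertices and integers $1\le\Delta\le n$ and $2\le r\le n$. Write
$$P=\min\{r^2,n\}.$$
In the game $\Phi(n,\Delta,r)$, an adversary presents nonempty sets $e_1,e_2,\ldots\subseteq V$ of size at most $r$. Any two of them share at most one vertex, so only singletons may repeat. Each vertex lies in at most $\Delta$ of them, so there are at most $n^2$ steps. The algorithm knows $n,\Delta,r$ and must extend a proper coloring at each step. Its cost is the number of distinct colors used. Taking $\Delta=r=n$ gives the Erdős–Faber–Lovász setting.

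Asymptotic notation refers to $n\to\infty$. Implied constants may depend on the fixed parameters of the statement at hand. An event holds *with high probability* (w.h.p.) if it fails with probability $\exp(-\Omega(n^{1/3}))$.

**Theorem 5** (**upper bound**). For every $\epsilon\in(0,1)$ and all large $n$, there is a randomized algorithm for $\Phi(n,\Delta,r)$ that w.h.p. uses at most $\Delta+P+\epsilon n$ colors against any adaptive adversary. It performs polynomially many arithmetic operations.

**Theorem 6** (**lower bound**). Let $\epsilon\in(0,1)$, let $n$ be large, and let $\Delta\ge\sqrt n$. For every randomized algorithm for $\Phi(n,\Delta,r)$, there is a fixed input on which it uses at least $\Delta+P-\epsilon n$ colors with probability at least $1-1/n$.

**Theorem 7** (**random order**). Let $\epsilon\in(0,1)$ and let $n$ be large. Suppose the edges of a fixed input to $\Phi(n,\Delta,r)$ arrive in a uniformly random order, and their number $m$ is known. Then there is an online algorithm that w.h.p. uses at most $\max\{\Delta,P\}+\epsilon n$ colors.

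For $\Delta\ge\sqrt n$, stars and projective planes show that Theorem 7 is tight up to $o(n)$, even offline.

### 2.2 Technical parameters

**Definition 8** (Edge sizes). Let $K\ge2^{24}$ be a constant power of two. An edge $e$ is

- *small* if $|e|<K$,
- *medium* if $K\le|e|<\sqrt n/K$,
- *large* if $\sqrt n/K\le|e|\le K\sqrt n$,
- *huge* if $|e|>K\sqrt n$.

**Observation 9.** Each pair of vertices lies in at most one edge. Hence
$$\sum_e|e|(|e|-1)\le n^2\qquad\text{and}\qquad\sum_{e\ni v}(|e|-1)\le n-1\quad\text{for every }v .$$
For large $n$, it follows that there are at most $2n/K^2$ huge edges and at most $N:=2K^2n$ large edges. Each vertex lies in at most $2K\sqrt n$ large edges.

Our algorithm runs several subroutines, each on a subsequence of the input. When analyzing one of them, we number only the edges it receives and regard everything else as part of the adversary. A *private* color is one used on a single edge. A subroutine may *abort*, after which all its edges receive private colors and all its variables stop changing.

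## 3 Background on martingales

Let $\mathcal S_{t-1}$ denote the history up to and including the choice of $e_t$, but before $e_t$ is colored. For a process $Y_t$ determined by $\mathcal S_t$, the *drift* at step $t$ is $\mathbb E[Y_t-Y_{t-1}\mid\mathcal S_{t-1}]$. The *noise* at time $t$ is $Y_t-Y_0$ minus the sum of the drifts at steps $1,\ldots,t$.

**Lemma 10** (Azuma–Hoeffding). Suppose $|Y_t-Y_{t-1}|\le bJ_t$, where $J_t\in\{0,1\}$ is determined by $\mathcal S_{t-1}$ and always $\sum_tJ_t\le T$. Then the probability that the noise ever reaches $x$ in absolute value is at most $2\exp(-x^2/(2Tb^2))$.

*Proof.* Let $M_t$ be the noise. By Hoeffding's lemma [Hoe63], $\exp(\theta M_t-\frac12\theta^2b^2\sum_{s\le t}J_s)$ is a supermartingale. Apply the maximal inequality with $\theta=\pm x/(Tb^2)$. ∎

When a color is drawn from a distribution $p$ on a palette $\Gamma$, define the *reweighting factors*
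$$\xi(c)=\begin{cases}0&\text{if $c$ is drawn},\\ 1/(1-p(c))&\text{otherwise.}\end{cases}$$

**Lemma 11.** Let $y(c)\in[0,y^*]$ and $\sigma(c)\in\{0,\ldots,\sigma^*\}$ be fixed before the draw, where $\sigma^*\ge1$ and $\sigma^*\max_cp(c)\le1/2$. Multiply each $y(c)$ by $\xi(c)^{\sigma(c)}$, with $0^0=1$. Then $\sum_cy(c)$ changes by at most $(2\sigma^*+1)y^*$ in absolute value. The expected change lies in $[0,2\sigma^*y^*]$, and it is zero if all $\sigma(c)\le1$.

*Proof.* The term of the drawn color changes by at most $y^*$. Every other term increases by at most $2\sigma^*p(c)y^*$, because $(1-p)^{-\sigma}\le1+2\sigma p$ when $\sigma p\le1/2$. Finally, $\mathbb E[\xi(c)^\sigma]=(1-p(c))^{1-\sigma}$ for $\sigma\ge1$. ∎

## 4 Small Edges

Fix $\epsilon\in(0,1)$ and a palette $\Gamma$ of size $q$, with $\epsilon n\le q\le3n$. For use in Theorem 7, each vertex may have up to $n^{2/3}$ *forbidden* colors, given in advance. Put $\delta=\epsilon/12$ and $W=1/\delta$.

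**Definition 12** (Algorithm $\mathcal A_S$). Keep a weight $w_v(c)$, initially $1$, for each vertex $v$ and color $c$. Write $w_X(c)=\prod_{v\in X}w_v(c)$. A color $c$ is *closed* at $v$ if it is forbidden at $v$ or $w_v(c)>W$. When $e$ arrives:

(a) Let $Z$ be the sum of $w_e(c)$ over the colors closed at no vertex of $e$. If $Z<(1-\delta)q$, abort.

(b) Draw one of these colors with probability $p(c)=w_e(c)/Z$ and assign it to $e$.

(c) Multiply $w_v(c)$ by $\xi(c)$ for all $v\in e$ and $c\in\Gamma$.

A color used at $v$ has weight zero at $v$ from then on, so the coloring is proper. We always have $p(c)=O(1/n)$. A weight above $W$ never changes again, so all weights are at most $2W$.

**Lemma 13.** If an adaptive adversary presents small edges with maximum degree at most $q-\epsilon n$, then w.h.p. $\mathcal A_S$ does not abort.

*Proof.* Write $w^t$ for the weights after step $t$. Fix a time $s$ and disjoint sets $X,X'$ of at most $K$ vertices each. Consider
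$$Y_t=\sum_cw_X^{\min\{s,t\}}(c)\,w_{X'}^t(c),\qquad Y_0=q .$$
This changes only at the $O(n)$ steps where $e_t$ meets $X\cup X'$, and by Lemma 11 each change is $O(1)$. Its drift is zero unless $e_t$ contains two vertices of $X\cup X'$. By linearity, this happens at most $2K^2$ times. Lemma 10 and a union bound over $n^{O(1)}$ choices show that w.h.p.
$$|Y_t-q|\le n^{2/3}\quad\text{for all }X,X',s,t. \tag{1}$$

Assume (1), and suppose the algorithm aborts at step $t$. Fix a vertex $v$ lying in $d$ of the earlier edges. Note that $d\le q-\epsilon n\le(1-4\delta)q$. Define the load
$$\ell(c)=\sum_{i<t:\ v\in e_i}w^{i-1}_{e_i\setminus v}(c).$$
The sets $e_i\setminus v$ are pairwise disjoint. So (1) applies to each term of $\sum_c\ell(c)$ and to each cross term of $\sum_c\ell(c)^2$, giving
$$\sum_c\ell(c)\ge d(q-n^{2/3}),\qquad\sum_c\ell(c)^2\le d^2(q+n^{2/3})+O(dq).$$
Therefore
$$\sum_c(\ell(c)-d)^2\le3d^2n^{2/3}+O(dq)=O(n^{8/3}). \tag{2}$$

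As long as $w_v(c)$ stays positive, a step $i$ with $v\in e_i$ decreases $1/w_v(c)$ by
$$\frac{p(c)}{w_v^{i-1}(c)}\le\frac{w^{i-1}_{e_i\setminus v}(c)}{(1-\delta)q}.$$
Hence $w_v(c)>W$ implies $\ell(c)>(1-\delta)^2q\ge d+2\delta q$. By (2), this holds for only $O(n^{2/3})$ colors. So $O(n^{2/3})$ colors are closed at each vertex.

Since the weights are bounded, (1) with $X=\emptyset$ and $X'=e_t$ now gives $Z\ge q-O(n^{2/3})\ge(1-\delta)q$ at step $t$. This is a contradiction. ∎

## 5 Medium Edges

For a power of two $k$ with $K\le k<\sqrt n/K$, *class $k$* consists of the medium edges with size in $[k,2k)$. Put
$$\tau=\tau(k)=\min\{k,\sqrt n/k\},\qquad\text{so that}\qquad K\le\tau\le n^{1/4},\quad\tau k\le\sqrt n .$$
Within class $k$ we have three bounds.

- Each vertex lies in at most $2n/k\le2n/\tau$ edges, by Observation 9.
- Each set of fewer than $2k$ vertices therefore meets at most $4n$ edges.
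- If two edges $e,f$ intersect, at most $2n/\tau+4k^2\le3n/\tau$ other edges meet both. Indeed, such an edge contains either the common vertex, or a vertex of $e\setminus f$ and a vertex of $f\setminus e$.

### 5.1 A logarithmic saving

Fix $d\ge n/\sqrt\tau$. Put $W=\tau^{1/8}$ and take a palette of size $q=\lceil512d/\ln\tau\rceil$. Then $\ln W\ge2$ and $q\ge64d/\ln W$.

**Definition 14** (Algorithm $\mathcal A_M$). Each set $X$ of fewer than $2k$ vertices has a weight $u_X(c)$, initially $1$, for each color $c$. The color is *frozen* for $X$ if $u_X(c)>W$. When $e$ arrives:

(a) Let $Z$ be the sum of $u_e(c)$ over the colors not frozen for $e$. If $Z<q/2$, abort.

(b) Draw one of these colors with probability $p(c)=u_e(c)/Z$ and assign it to $e$.

(c) For each $X$ meeting $e$, multiply $u_X(c)$ by $\xi(c)$ for every $c$ not frozen for $X$.

The weights $u_e(c)$ can be computed from the stored factors when $e$ arrives, so the other weights need not be stored. A color used on an earlier edge meeting $e$ either has weight zero or is frozen for $e$, so the coloring is proper. For large $n$ we have $p(c)\le2W/q\le1/4$, and all weights lie in $\{0\}\cup[1,2W]$.

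**Lemma 15.** Suppose an adaptive adversary presents edges of class $k$, each meeting fewer than $d$ earlier ones. Then w.h.p. $\mathcal A_M$ does not abort.

*Proof.* For all sets $X,X'$ of fewer than $2k$ vertices, we track
$$S_X=\sum_cu_X(c),\qquad Q_{X,X'}=\sum_cu_X(c)u_{X'}(c),\qquad E_X=\sum_cu_X(c)\ln u_X(c),$$
with $0\ln0=0$. Each changes only at the at most $8n$ steps where the new edge meets $X$ or $X'$.

Each change is at most $20W^2$. For $S$ and $Q$, this follows from Lemma 11. For $E$, the drawn color contributes at most $W\ln W$. Every other weight grows by at most $2p(c)W$, and $x\ln x$ has slope at most $2W$ on $[1,2W]$.

By Lemma 10, the noise of any one of these processes reaches $q/4$ with probability $\exp(-\Omega(q^2/(nW^4)))$. Moreover,
$$\frac{q^2}{nW^4}\ge\frac{n}{\tau^{3/2}\ln^2\tau}\ge\frac{k\,n^{3/8}}{\ln^2n}.$$
There are at most $3n^{4k}$ processes. So w.h.p. all noises stay below $q/4$ in absolute value. Assume this, and suppose the algorithm aborts on the edge $e$.

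The process $S_e$ has no drift, so $S_e\ge3q/4$.

Let $f$ be an earlier edge meeting $e$. By Lemma 11, the drift of $Q_{e,f}$ is zero unless the new edge meets both $e$ and $f$, and then it is at most $16W^2$. Its total drift before $f$ arrives is thus at most $48n\tau^{-3/4}$. This is at most $q/2$, since $\ln\tau\le4\tau^{1/4}$. So $Q_{e,f}\le2q$ just before $f$ is colored.

The drift of $E_e$ at the step that colors $f$ is
$$\sum_{c\text{ not frozen for }e}u_e(c)\ln\frac1{1-p(c)}\ \le\ 2\sum_cu_e(c)p(c)\ \le\ \frac4q\,Q_{e,f}\ \le\ 8 .$$
There are fewer than $d$ such steps, so $E_e\le8d+q/4$ when $e$ arrives. All terms of $E_e$ are nonnegative. Hence the colors frozen for $e$ have total weight at most $E_e/\ln W\le q/4$. It follows that $Z\ge3q/4-q/4=q/2$, a contradiction. ∎

### 5.2 Sharing the pairs among the classes

**Lemma 16.** There is an absolute constant $C$ such that, against any adaptive adversary, w.h.p. all medium edges can be colored online with at most $Cn/\sqrt{\ln K}$ colors.

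*Proof.* For class $k$, put $d_i=2^in/\sqrt\tau$ for $i\ge0$. Assign an arriving edge of this class to the lowest *level* $i$ in which it meets fewer than $d_i$ earlier edges of the class. Each level runs $\mathcal A_M$ with $d=d_i$ on its own palette. Only $O(\log n)$ levels per class can be used, so by Lemma 15 w.h.p. no copy aborts.

Let $h$ be the highest nonempty level of class $k$. Let $\mathrm{vol}_k$ be the sum of $|e|(|e|-1)$ over the class, and let $\deg$ denote degree within the class. We claim that
$$d_h\le8\left(\sqrt{\mathrm{vol}_k}+n/\sqrt\tau\right). \tag{3}$$

This is clear for $h\le1$. Otherwise, put $d=d_{h-2}$ and take an edge $e$ of level $h$. It meets at least $2d$ edges $f$ of level $h-1$, and each such $f$ meets at least $d$ edges of level $h-2$. At most $2n/\tau\le d/2$ of the latter contain the vertex of $e\cap f$. So $\sum_{v\in f\setminus e}\deg(v)\ge d/2$.

By linearity, a vertex outside $e$ lies in fewer than $2k$ of the edges $f$. Summing over $f$ gives $2k\sum_v\deg(v)\ge d^2$. Hence $\mathrm{vol}_k\ge(k-1)\sum_v\deg(v)\ge d^2/4$. Since $d_h=4d$, this proves (3).

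Class $k$ uses at most $\sum_{i\le h}\lceil512d_i/\ln\tau\rceil\le2048\,d_h/\ln\tau$ colors. By Observation 9, $\sum_k\mathrm{vol}_k\le n^2$. By (3) and Cauchy–Schwarz, the total number of colors is at most
$$2^{14}n\left[\Big(\sum_k\frac1{\ln^2\tau(k)}\Big)^{1/2}+\sum_k\frac1{\sqrt{\tau(k)}}\right].$$
The values $\tau(k)$ form two geometric sequences of ratio $2$, with all terms at least $K$. So the two sums are at most absolute constants times $1/\ln K$ and $1/\sqrt K$, respectively. ∎

## 6 Large Edges

Throughout this section, $\mathcal L$ is a linear hypergraph of large edges, each of size at most $r$. Recall that $|\mathcal L|\le N=2K^2n$.

### 6.1 Profiles and crowding

**Definition 17.** For a nonempty family $A\subseteq\mathcal L$, its *profile* is the vector
$$\varphi_A=\frac1{|A|}\sum_{e\in A}\mathbf 1_e\in\mathbb R^V.$$
Let $\mu(f,A)$ be the fraction of members of $A$ that meet $f$. The *crowding* $\kappa_\theta(\mathcal L)$ is the maximum, over $A\subseteq\mathcal L$ with $|A|\ge n^{2/3}$, of the number of $f\in\mathcal L$ with $\mu(f,A)\ge1-\theta$. It is zero if there is no such $A$.

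We have $\mu(f,A)\le\langle\mathbf 1_f,\varphi_A\rangle$, with equality for $f\in\mathcal L\setminus A$ by linearity. Linearity also gives
$$\|\varphi_A\|^2\le1+\frac{K\sqrt n}{|A|}. \tag{4}$$
The Gram matrix of the vectors $\mathbf 1_f$ has row sums at most $N+K\sqrt n\le3K^2n$. This bounds its largest eigenvalue, so
$$\sum_{f\in\mathcal L}\langle\mathbf 1_f,x\rangle^2\le3K^2n\|x\|^2\qquad\text{for all }x\in\mathbb R^V. \tag{5}$$

**Lemma 18.** Fix $\epsilon\in(0,1)$ and let $\eta=\epsilon/(1000K^4)$. For large $n$, we have $\kappa_{4\eta}(\mathcal L)\le P+\epsilon n/4$.

*Proof.* Let $|A|\ge n^{2/3}$, let $H=\{f\in\mathcal L:\mu(f,A)\ge1-4\eta\}$, and put $h=|H|$. We may assume $h\ge\epsilon n/4$. Write $\varphi=\varphi_H$. Then $\langle\varphi,\varphi_A\rangle\ge1-4\eta$, and $\|\varphi_A\|^2\le1+o(1)$ by (4). By Cauchy–Schwarz, $\|\varphi\|^2\ge1-9\eta$.

First we compare $h$ with $r^2$. The average of $\langle\mathbf 1_f,\varphi\rangle$ over $f\in H$ is $\|\varphi\|^2$. Each pair of vertices lies in at most one edge, and all degrees are at most $2K\sqrt n$. Therefore
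$$h(1-18\eta)\le h\|\varphi\|^4\le\sum_{f\in H}\langle\mathbf 1_f,\varphi\rangle^2\le\Big(\sum_v\varphi(v)\Big)^2+2K\sqrt n\,\|\varphi\|^2\le r^2+O(\sqrt n).$$
Since $h\le N$, this gives $h\le r^2+\epsilon n/4$.

Next we compare $h$ with $n$. We have $h^2\|\varphi\|^2=\sum_{e,f\in H}|e\cap f|$. So the number of ordered pairs of disjoint edges in $H$ is at most $h^2(1-\|\varphi\|^2)+hK\sqrt n\le10\eta h^2$.

Consider the symmetric matrix
$$G_{ef}=\frac{|e\cap f|-1}{\sqrt{(|e|-1)(|f|-1)}}\qquad(e,f\in H).$$
It is a rescaling of a Gram matrix of vectors in $\mathbb R^n$ minus the all-ones matrix, so its rank is at most $n+1$. Its diagonal entries equal $1$. An off-diagonal entry is zero unless the two edges are disjoint, and then its square is at most $4K^2/n$. Cauchy–Schwarz applied to the nonzero eigenvalues gives
$$h^2=(\operatorname{tr}G)^2\le(n+1)\sum_{e,f}G_{ef}^2\le(n+1)\Big(h+\frac{40\eta K^2h^2}{n}\Big).$$
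Hence $h\le n+1+80\eta K^2h\le n+\epsilon n/4$. ∎

Every large family contains a subfamily whose large parts all have nearly the same profile.

**Lemma 19.** Fix $\epsilon,\rho>0$ and $\alpha\in(0,1/4]$. For large $n$, every family of at least $\epsilon n$ edges of $\mathcal L$ contains a family $B$ with $|B|\ge n^{2/3}$ such that
$$\|\varphi_A-\varphi_B\|\le\rho\quad\text{for all }A\subseteq B\text{ with }|A|\ge\alpha|B|.$$

*Proof.* Start with the whole family as $B$. Suppose some $A$ violates the conclusion, and let $x$ be the unit vector in the direction of $\varphi_A-\varphi_B$. Let $A'$ consist of the $\lceil\alpha|B|\rceil$ members of $B$ with the largest values of $\langle\mathbf 1_e,x\rangle$. Then $\langle\varphi_{A'},x\rangle\ge\langle\varphi_A,x\rangle$, so $\|\varphi_{A'}-\varphi_B\|>\rho$.

Put $A''=B\setminus A'$ and $a=|A'|/|B|$. Both parts have at least $\alpha|B|$ members. Since $\varphi_B=a\varphi_{A'}+(1-a)\varphi_{A''}$,
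$$a\|\varphi_{A'}\|^2+(1-a)\|\varphi_{A''}\|^2\ge\|\varphi_B\|^2+a\|\varphi_{A'}-\varphi_B\|^2\ge\|\varphi_B\|^2+\alpha\rho^2.$$
Replace $B$ by the part whose profile has the larger norm.

After any bounded number of replacements we have $|B|=\Omega(n)$, and so $\|\varphi_B\|^2\le2$ by (4). The process therefore stops after at most $2/(\alpha\rho^2)$ replacements. ∎

### 6.2 The algorithm and a random matching

Fix $\epsilon,\gamma\in(0,1)$ and a palette $\Gamma$ of size $q$, with $\epsilon n\le q\le3n$. A color of $\Gamma$ is *free on* $X\subseteq V$ if no edge of that color meets $X$. Let $a_t(X)$ be the fraction of $\Gamma$ that is free on $X$ after step $t$.

**Definition 20** (Algorithm $\mathcal A_L$). If $a_{t-1}(e_t)\ge\gamma$, *accept* $e_t$ and give it a uniformly random color free on $e_t$. Otherwise, *reject* $e_t$ and give it a private color.

Put $\lambda_t=1/(q\,a_{t-1}(e_t))$ for accepted edges and $\lambda_t=0$ for rejected edges. Thus $\lambda_t\le\lambda:=1/(\gamma q)$.

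The actual color classes may be correlated with later edges, because the adversary sees them. We therefore compare them with a matching generated after the game has ended.

Fix an outcome of the game, and hence the edges $e_t$ and the numbers $\lambda_t$. Using fresh randomness, *mark* each step $t$ independently with probability $\lambda_t$. Starting from $I_0=\emptyset$, let $I_t=I_{t-1}\cup\{e_t\}$ if step $t$ is marked and $e_t$ is disjoint from all edges of $I_{t-1}$. Otherwise let $I_t=I_{t-1}$. Let $g_t(X)$ be the probability, over the marks alone, that no edge of $I_t$ meets $X$.

**Lemma 21.** Against any adaptive adversary, w.h.p. $|a_t(X)-g_t(X)|=o(1)$, uniformly over all $t$ and all $X$ with $|X|\le K\sqrt n$.

*Proof.* By the definition of the matching,
$$g_t(X)-g_{t-1}(X)=-\lambda_t\,\mathbf 1[e_t\cap X\ne\emptyset]\,g_{t-1}(X\cup e_t).$$
If $e_t$ is accepted, its color was free on $X$ with probability $\lambda_tq\,a_{t-1}(X\cup e_t)$. So the drift of $a_t(X)$ at step $t$ is given by the same expression, with $a$ in place of $g$.

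Put $R=\lceil\ln n\rceil$ and $\nu=n^{-1/5}$. The process $a_t(X)$ has at most $N$ steps, each of size at most $1/q$. By Lemma 10, its noise reaches $\nu$ with probability $\exp(-\Omega(n^{3/5}))$. There are $\exp(O(\sqrt n\ln^2n))$ sets $X$ with $|X|\le RK\sqrt n$. So w.h.p. the noise stays below $\nu$ for all of them.

Assume this, and let $D_j(t)$ be the maximum of $|a_t(X)-g_t(X)|$ over $|X|\le jK\sqrt n$. Subtracting the two recurrences gives
$$D_j(t)\le\nu+\lambda\sum_{s=0}^{t-1}D_{j+1}(s)\quad(1\le j\le R),\qquad D_{R+1}(t)\le1.$$
Iterating, and using $\sum_{s=0}^{t-1}s^i\le t^{i+1}/(i+1)$, we obtain
$$D_1(t)\le\nu\sum_{i<R}\frac{(\lambda t)^i}{i!}+\frac{(\lambda t)^R}{R!}.$$
Since $\lambda t\le\lambda N\le2K^2/(\gamma\epsilon)$ is bounded, the right side is $o(1)$. ∎

### 6.3 Main Lemma

**Lemma 22** (Main Lemma). Fix $\epsilon\in(0,1)$ and $\eta\in(0,1/4]$. Put
$$M=\lceil112K^2/\epsilon^2\rceil,\qquad\alpha=\eta^M,\qquad\gamma=\epsilon\alpha/42 .$$
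Against any adaptive adversary, the following holds w.h.p. If the hypergraph $\mathcal L$ presented to $\mathcal A_L$ satisfies $\kappa_{2\eta}(\mathcal L)\le q-\epsilon n/2$, then at most $\epsilon n$ edges are rejected.

*Proof.* Fix an outcome for which the conclusion of Lemma 21 and the bound on crowding both hold. From now on, all probabilities refer to the marks. Let $I$ be the final matching. For each accepted edge, $a_{t-1}(e_t)\ge\gamma$, and so
$$\Pr[e_t\in I]=\frac{g_{t-1}(e_t)}{q\,a_{t-1}(e_t)}\le\frac{1+o(1)}q. \tag{6}$$
Rejected edges never belong to $I$. Since $a_t(e)$ is nonincreasing in $t$, every rejected edge $e$ satisfies
$$\Pr[\text{no edge of $I$ meets }e]\le\gamma+o(1). \tag{7}$$

Suppose more than $\epsilon n$ edges are rejected. Choose a constant $\rho>0$ with
$$\frac{3(M+1)K^2\rho^2}{\eta^2\gamma\epsilon}\le\frac\epsilon{28},$$
and apply Lemma 19 to the rejected edges to obtain $B$. Let $B_t$ consist of the members of $B$ that meet no edge of $I_t$.

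Call an edge $f$ *heavy* if $\mu(f,B)\ge1-2\eta$. Call step $t$ *exceptional* if $e_t$ is accepted, $|I_{t-1}|\le M$, $|B_{t-1}|\ge\alpha|B|$, and
$$|\mu(e_t,B_{t-1})-\mu(e_t,B)|>\eta .$$
We bound the probabilities of three bad events.

(a) *The matching $I$ contains a heavy edge.* There are at most $q-\epsilon n/2$ heavy edges, and $q\le3n$. By (6), this event has probability at most $1-\epsilon/6+o(1)\le1-\epsilon/7$.

(b) *The matching $I$ has more than $M$ edges.* By (6), $\mathbb E|I|\le2N/q\le4K^2/\epsilon$. By Markov's inequality, this event has probability at most $\epsilon/28$.

(c) *Some exceptional step is marked.* Fix $A\subseteq B$ with $|A|\ge\alpha|B|$. An accepted edge $f$ is not in $B$, so
$$\mu(f,A)-\mu(f,B)=\langle\mathbf 1_f,\varphi_A-\varphi_B\rangle.$$
By (5) and the choice of $B$, this exceeds $\eta$ in absolute value for at most $3K^2n\rho^2/\eta^2$ accepted edges. While $|I_{t-1}|\le M$, the family $B_{t-1}$ takes at most $M+1$ values. So there are always at most $3(M+1)K^2n\rho^2/\eta^2$ exceptional steps.

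Whether step $t$ is exceptional depends only on earlier marks, and step $t$ is marked with probability at most $1/(\gamma\epsilon n)$. By the choice of $\rho$, the expected number of marked exceptional steps is at most $\epsilon/28$. This bounds the probability of the event.

With probability at least $\epsilon/14$, none of (a), (b), (c) occurs. In that case we claim that $|B_t|\ge\eta^{|I_t|}|B|$ for all $t$. We use induction, and need only consider steps at which $e_t$ joins the matching. At such a step, $|I_{t-1}|\le M$ and $|B_{t-1}|\ge\alpha|B|$. The step is marked, so it is not exceptional, and $e_t$ is not heavy. Therefore $\mu(e_t,B_{t-1})<1-\eta$, which gives $|B_t|\ge\eta|B_{t-1}|$ as required.

So with probability at least $\epsilon/14$, at least an $\alpha$ fraction of $B$ meets no edge of $I$. The expected fraction is thus at least $\epsilon\alpha/14=3\gamma$. This contradicts (7). ∎

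## 7 Proofs of the Main Theorems

For both upper bounds, choose $K$ so that $C/\sqrt{\ln K}\le\epsilon$ and $2/K^2\le\epsilon$. Color the medium edges as in Lemma 16, on colors used for nothing else, and give the huge edges private colors. W.h.p. these edges cost at most $2\epsilon n$ colors in total. It suffices to prove each theorem with a constant multiple of $\epsilon$ in place of $\epsilon$.

### 7.1 Adversarial order

*Proof of Theorem 5.* Run $\mathcal A_S$ on the small edges with $\Delta+\lceil\epsilon n\rceil$ colors, none of them forbidden. By Lemma 13, w.h.p. it does not abort.

Run $\mathcal A_L$ on the large edges with a disjoint palette of size $q=P+\lceil\epsilon n\rceil$. Take $\eta$ from Lemma 18 and $\gamma$ from Lemma 22. Whatever the adversary does,
$$\kappa_{2\eta}(\mathcal L)\le\kappa_{4\eta}(\mathcal L)\le P+\epsilon n/4\le q-\epsilon n/2 .$$
So w.h.p. at most $\epsilon n$ large edges are rejected.

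The total is at most $\Delta+P+6\epsilon n$ colors. Each subroutine performs polynomially many arithmetic operations. ∎

*Proof of Corollary 3.* Consider $\Phi(n,\Delta,r)$ with a fixed palette of $\lfloor\Delta+P+\epsilon n\rfloor$ colors, where the adversary wins if some edge cannot be colored. This is a finite game of perfect information, so one player has a deterministic winning strategy. Rename the colors of the algorithm of Theorem 5 in order of first use. A winning strategy for the adversary would defeat this algorithm with probability one, which is impossible. Hence a deterministic algorithm with this palette exists.

Now take $\Delta=r=n$. For the statement about cliques, regard the cliques as vertices, and regard each vertex of $G$ as the edge consisting of the cliques that contain it. Optimality follows from Theorem 6. ∎

### 7.2 Random order

The idea is to let small edges reuse colors once large edges have finished with them.

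*Proof of Theorem 7.* Put $b=\lceil1/\epsilon\rceil$, $\epsilon'=\epsilon/b$ and $\eta=\epsilon'/(1000K^4)$. Split the sequence into $b$ consecutive blocks of at most $\lceil m/b\rceil$ edges. Take disjoint palettes $\Gamma_0,\ldots,\Gamma_b$, each of size
$$q=\left\lceil\max\{\Delta,P\}/b+2\epsilon'n\right\rceil.$$
In block $i$, run a new copy of $\mathcal A_L$ on the large edges with palette $\Gamma_i$. Run a new copy of $\mathcal A_S$ on the small edges with palette $\Gamma_{i-1}$. Both use the parameter $\epsilon'$. At each vertex, forbid the colors placed there by large edges in block $i-1$. There are at most $2K\sqrt n\le n^{2/3}$ of these, and the resulting coloring is proper.

By Hoeffding's inequality for sampling without replacement [Hoe63], a fixed set of $x\le N$ edges w.h.p. has at most $x/b+n^{2/3}$ members in each block. In particular, w.h.p. every block has maximum degree at most $q-\epsilon'n$.

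It remains to bound crowding within blocks. Let $\mathcal L$ be the set of all large edges, and let $\mathcal L_i$ be those in block $i$. Put $s=\lceil\ln^2n\rceil$. For $\sigma\in\mathcal L^s$, let $H_\sigma$ be the set of $f\in\mathcal L$ that meet at least $(1-3\eta)s$ entries of $\sigma$. There are $\exp(O(\ln^3n))$ tuples $\sigma$. So w.h.p. every $H_\sigma$ has at most $|H_\sigma|/b+n^{2/3}$ members in each block.

Assume this, and let $A\subseteq\mathcal L_i$ with $|A|\ge n^{2/3}$. Choose $\sigma\in A^s$ uniformly at random. With probability at least $1-2Ne^{-2\eta^2s}>0$, every $f\in\mathcal L$ meets a fraction of the entries that is within $\eta$ of $\mu(f,A)$. Fix such a $\sigma$. Then $H_\sigma$ contains every $f$ with $\mu(f,A)\ge1-2\eta$, and all its members have $\mu(f,A)\ge1-4\eta$. By Lemma 18, $|H_\sigma|\le P+\epsilon'n/4$. Therefore
$$\kappa_{2\eta}(\mathcal L_i)\le(P+\epsilon'n/4)/b+n^{2/3}\le q-\epsilon'n/2 .$$

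Now fix any order with these properties. By Lemmas 13 and 22, w.h.p. no copy of $\mathcal A_S$ aborts, and each copy of $\mathcal A_L$ rejects at most $\epsilon'n$ edges. The number of colors is at most
$$(b+1)q+b\epsilon'n+2\epsilon n\le\max\{\Delta,P\}+8\epsilon n .$$
This proves the theorem. ∎

### 7.3 The lower bound

*Proof of Theorem 6.* If $P\le\epsilon n/2$, a star with $\min\{\Delta,n-1\}$ edges suffices. So assume $P>\epsilon n/2$.

Put $s=\lceil n^{2/3}\rceil$, and let $\ell$ be the largest prime with $\ell+1\le\min\{r,\sqrt{n-s}\}$. By the prime number theorem, $\ell^2\ge P-o(n)$. A projective plane of order $\ell$ has $\ell^2+\ell+1\le n-s$ points and equally many lines, which pairwise intersect. Its line size and its degree both equal $\ell+1\le\min\{r,\Delta\}$. If $\Delta\le\epsilon n/2$, this plane suffices. So assume also that $\Delta>\epsilon n/2$.

Fix $S\subseteq V$ with $|S|=s$, and put $\Delta'=\min\{\Delta,n-s\}$. The input has two stages.

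1. Present a complete bipartite graph between $S$ and a fixed set of $\Delta'$ vertices outside $S$.
2. Present the lines of the plane, embedded in $V\setminus S$ by a uniformly random injection chosen in advance.

The hypergraph is linear, because each graph edge has only one vertex outside $S$. Vertices in $S$ have degree $\Delta'$, and all others have degree at most $s+\ell+1\le\Delta$.

Condition on the coloring of the first stage, which is independent of the injection. We may assume it uses at most $2n$ colors, since $\Delta+P\le2n$. Call a color *popular* if it appears on at least $n^{7/12}$ edges. The graph has $s\Delta'$ edges, and each color appears on at most $s$ of them. So the number of popular colors is at least
$$\Delta'-2n\cdot n^{7/12}/s=\Delta-o(n).$$

Each popular color covers at least $n^{7/12}$ vertices outside $S$. Each line is a uniformly random subset of $V\setminus S$ of size $\ell+1=\Omega(\sqrt n)$. It therefore avoids a given popular color with probability at most
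$$(1-n^{-5/12})^{\ell+1}=\exp(-\Omega(n^{1/12})).$$
By a union bound, with probability at least $1-1/n$ every line meets an edge of every popular color. The lines then need more than $\ell^2$ distinct colors, none of them popular. The total is at least $\Delta+P-o(n)$.

Averaging over the injection gives a fixed input with the same guarantee. ∎

## 8 Further Work

**The error term.** We have not optimized the $o(n)$ term, and the constants in Lemmas 19 and 22 make it decay very slowly. Do $2n+O(n^{1-c})$ colors suffice for some $c>0$?

**Efficient deterministic algorithms.** Corollary 3 gives no useful bound on running time. Derandomizing our proof directly would require tracking superpolynomially many vertex sets. It would be interesting to attain the same bound deterministically in polynomial time.

**Larger codegree.** Suppose each pair of vertices may lie in $t$ edges. Section 6 no longer applies, because inner products of profiles then fail to measure how often edges meet. We do not know whether $(2+o(1))tn$ colors suffice online.
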